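# A SHORT PROOF OF SONDOW'S CRITERIA FOR IRRATIONALITY OF EULER'S CONSTANT

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Sondow attached to each $n>0$ a double integral $I_n$ and a positive integer $S_n$. With $d_n=\mathrm{LCM}(1,\ldots,n)$, he showed that each of three statements implies the other two.

1. The equality $\{\log S_n\}=d_{2n}I_n$ is true for at least one $n$.
2. It fails for at most finitely many $n$.
3. Euler's constant $\gamma$ is rational.

We give a short, self-contained proof. Expanding the numerator of the integrand in the binomials $1-x^ry^s$ turns $I_n$ into a finite sum, each term of which is evaluated by one substitution. No infinite series, partial fractions or Padé approximants are needed, and an elementary bound on $d_n$ replaces the Rosser–Schoenfeld estimate.

## 1. INTRODUCTION

F. Beukers' proof [3] of R. Apéry's theorem [2] that $\zeta(3)$ is irrational begins by integrating single monomials $x^ry^s$ against a kernel on the unit square. Linear forms in $1$ and $\zeta(3)$ then arise as finite sums of these integrals. In this paper we do the same for the integral that J. Sondow [10] introduced to study Euler's constant,

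$$\gamma:=\lim_{N\to\infty}(H_N-\log N),$$

where $H_N:=\sum_{k=1}^N k^{-1}$ and $H_0:=0$.

For $n>0$, Sondow's integral and its companion integer are

$$I_n:=\int_0^1\!\!\int_0^1\frac{(x(1-x)y(1-y))^n}{(1-xy)(-\log xy)}\,dx\,dy \tag{1}$$

and

$$S_n:=\prod_{k=1}^{n}\ \prod_{i=0}^{\min(k-1,n-k)}\ \prod_{j=i+1}^{n-i}(n+k)^{\frac{2d_{2n}}{j}\binom ni^2}, \tag{2}$$

where $d_n:=\mathrm{LCM}(1,\ldots,n)$. Writing $\{t\}$ for the fractional part of $t$, we reprove his main theorem.

**Rationality Criteria for $\gamma$ (Sondow).** *Each of these statements implies the other two*:

(*a*) $\{\log S_n\}=d_{2n}I_n$ *for at least one $n>0$.*

(*b*) $\{\log S_n\}=d_{2n}I_n$ *for all but finitely many $n$.*

(*c*) $\gamma\in\mathbf Q$.

We also recover his finer result that, for any given $n>0$, the equality holds exactly when $d_{2n}\binom{2n}{n}\gamma$ is an integer.

The main task is to evaluate $I_n$. One cannot simply follow Beukers, because the integral of every monomial against the kernel in (1) diverges at the corner $(1,1)$. The original proof [10] truncates the geometric series for $1/(1-xy)$, introduces a third integration, cancels the divergent terms and estimates the remainder. An appendix with two inductions then identifies the logarithmic part.

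The shortest earlier proof that we know can be assembled from [11]. There S. Zlobin transforms (1) into an infinite series of integrals of a rational function with double poles. Sondow expands this function in partial fractions, derives two relations among the coefficients from its behavior at infinity, and uses them to find the asymptotics of the partial sums. (The Hessami Pilehroods [6] extended this method to generalized Euler constants.) M. Prévost [7] obtains the same linear form from explicit Padé approximants to $(\log u)/(u-1)$, but relies on Sondow's evaluation to identify it with (1).

Our observation is that the divergence can be removed at the outset. The coefficients of the numerator in (1) sum to zero, so the numerator is a linear combination of the binomials $1-x^ry^s$, which vanish at the corner. Thus $I_n$ is a finite combination of the convergent integrals

$$J(r,s):=\int_0^1\!\!\int_0^1\frac{1-x^ry^s}{(1-xy)(-\log xy)}\,dx\,dy, \tag{3}$$

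and these are easy to compute. For instance,

$$I_1=2J(2,1)-J(1,1)-J(2,2)=2(\gamma+\log2)-1-\tfrac32. \tag{4}$$

The logarithms appear already grouped into factorials, and a single finite difference then identifies their sum.

We claim novelty only for this route to the Criteria, not for the individual lemmas. The substitution $u=xy$ was applied to integrals of this kind by Sondow [12], R. Chapman [4], and J. Guillera and Sondow [5]. Lemma 2, which evaluates (3), can be obtained as a limiting case of [5, Theorem 3.1], and J. C. Sampedro [9] gives evaluations of the same type. Lemma 3 is the difference of the two identities in [10, Lemma 11]. We prove it directly, by a standard interpolation argument.

The proof uses two classical facts. The first is Euler's integral for $\gamma$, which is also Prévost's starting point, in the form

$$\int_0^1\left(\frac1{1-u}+\frac{u^{k-1}}{\log u}\right)du=\gamma+\log k,\qquad k=1,2,\ldots. \tag{5}$$

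The second is the elementary inequality

$$d_m\le4^{m-1},\qquad m=1,2,\ldots, \tag{6}$$

which takes the place of the estimate of J. B. Rosser and L. Schoenfeld [8] used in [10]. For completeness, the Appendix proves both.

We evaluate $I_n$ in §2 and deduce the Criteria in §3. In §4 we recall how Sondow's test for irrationality follows. That section, which is not part of the proof of the Criteria, is the only one to use [8].

## 2. THE DOUBLE INTEGRAL AS A FINITE SUM

**Theorem 1.** *For every $n>0$,*

$$I_n=\binom{2n}{n}\gamma+\frac{\log S_n}{d_{2n}}-A_n,\qquad\text{where}\quad A_n:=\sum_{i=0}^n\binom ni^2H_{n+i}. \tag{7}$$

Two lemmas precede the proof.

**Lemma 2.** *For integers $r,s\ge0$, we have $J(r,r)=H_r$ and*

$$J(r,s)=\gamma+\frac{\log r!-\log s!}{r-s}\qquad(r\ne s).$$

*Proof.* By symmetry, assume $r\ge s$. The integrand in (3) is nonnegative, so we may substitute $y=u/x$ and integrate first in $x$:

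$$J(r,s)=\int_0^1\left(\int_u^1(1-x^{r-s}u^s)\,\frac{dx}{x}\right)\frac{du}{(1-u)(-\log u)}.$$

If $r=s$, the inner integral is $(1-u^r)(-\log u)$, whence $J(r,r)=\int_0^1\frac{1-u^r}{1-u}\,du=H_r$. If $r>s$, it is

$$-\log u-\frac{u^s-u^r}{r-s}=-\log u-\frac{1-u}{r-s}\sum_{k=s+1}^ru^{k-1},$$

whence

$$J(r,s)=\frac1{r-s}\sum_{k=s+1}^r\int_0^1\left(\frac1{1-u}+\frac{u^{k-1}}{\log u}\right)du.$$

Now apply (5). ●

For the rest of this section, fix $n>0$ and put $c_j:=(-1)^j\binom nj$. Unless otherwise indicated, the indices $i$ and $j$ run from $0$ to $n$.

**Lemma 3.** *For each $i$,*

$$\sum_{j\ne i}\frac{c_j}{j-i}=c_i\,(H_i-H_{n-i}).$$

*Proof.* The polynomial $Q(t):=\prod_{j\ne i}\frac{t-j}{i-j}$ has degree $n$ and satisfies $Q(i)=1$. Hence $P(t):=\frac{1-Q(t)}{t-i}$ is a polynomial of degree $n-1$. Its $n$th difference therefore vanishes, that is, $\sum_jc_jP(j)=0$. This is the required identity, since $P(j)=1/(j-i)$ for $j\ne i$, while

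$$P(i)=-Q'(i)=-\sum_{j\neq i}\frac1{i-j}=-(H_i-H_{n-i}).\qquad ●$$

*Proof of Theorem* 1. Since $(x(1-x))^n=\sum_ic_ix^{n+i}$ and $\sum_ic_i=0$, we have

$$(x(1-x)y(1-y))^n=-\sum_{i,j}c_ic_j\,(1-x^{n+i}y^{n+j}).$$

Thus $I_n=-\sum_{i,j}c_ic_jJ(n+i,n+j)$. With $\ell_i:=\log\,(n+i)!$, Lemma 2 gives

$$I_n=-\sum_ic_i^2H_{n+i}\;-\;\gamma\sum_{i\ne j}c_ic_j\;+\;\sum_{i\ne j}c_ic_j\,\frac{\ell_i-\ell_j}{j-i}.$$

The first term is $-A_n$. The second is $\binom{2n}{n}\gamma$, because $\sum_ic_i=0$ implies $-\sum_{i\ne j}c_ic_j=\sum_ic_i^2=\binom{2n}{n}$. By symmetry in $i,j$ and Lemma 3, the third is

$$2\sum_ic_i\ell_i\sum_{j\ne i}\frac{c_j}{j-i}=2\sum_ic_i^2\,(H_i-H_{n-i})\,\ell_i.$$

Pairing $i$ with $n-i$ (a middle term, if present, is zero), we rewrite this as

$$2\sum_{i<n/2}c_i^2\,(H_{n-i}-H_i)(\ell_{n-i}-\ell_i)=\sum_{i<n/2}\ \sum_{j=i+1}^{n-i}\ \sum_{k=i+1}^{n-i}\frac2j\binom ni^2\log(n+k).$$

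The condition $i+1\le k\le n-i$ says that $i\le\min(k-1,n-k)$. So the triples $(i,j,k)$ here are those in (2), and the sum is $d_{2n}^{-1}\log S_n$. ●

## 3. PROOF OF THE RATIONALITY CRITERIA FOR $\gamma$

**Lemma 4.** *For every $n>0$, we have $0<d_{2n}I_n<1$.*

*Proof.* On the open unit square, $1-xy>1-x$ and $-\log xy>-\log y>1-y$. The integrand in (1) is therefore positive and less than

$$xy\,(x(1-x)y(1-y))^{n-1}\le16^{1-n}xy.$$

Hence $0<I_n<4^{1-2n}$, while $d_{2n}\le4^{2n-1}$ by (6). ●

**Theorem 5.** *Let $n>0$. Then $\{\log S_n\}=d_{2n}I_n$ exactly when $d_{2n}\binom{2n}{n}\gamma\in\mathbf Z$, that is, when $\gamma$ is rational with denominator dividing $d_{2n}\binom{2n}{n}$.*

*Proof.* By Lemma 4, the equality holds exactly when $\log S_n-d_{2n}I_n$ is an integer. By (7), this number is $d_{2n}A_n-d_{2n}\binom{2n}{n}\gamma$. Finally, $d_{2n}A_n\in\mathbf Z$, since $d_{2n}H_m\in\mathbf Z$ for $m\le 2n$. ●

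**Theorem 6 (Rationality Criteria for $\gamma$).** *Statements* (*a*), (*b*) *and* (*c*) *of* §1 *are equivalent.*

*Proof.* Plainly (*b*) implies (*a*), and (*a*) implies (*c*) by Theorem 5. If $\gamma=p/q$ with integers $p$ and $q>0$, then $d_{2n}\gamma\in\mathbf Z$ as soon as $2n\ge q$, so Theorem 5 gives (*b*). ●

## 4. A SUFFICIENT CONDITION FOR IRRATIONALITY OF $\gamma$

The next result and its derivation from Theorem 5 are Sondow's [10, Corollary 6]. To reach the threshold $2^{-n}$, one quotes from [8] that $\log d_m<1.03883\,m$ for all $m>0$.

**Corollary 7.** *If $\{\log S_n\}\ge2^{-n}$ for a given $n>0$, then $d_{2n}\binom{2n}{n}\gamma\notin\mathbf Z$. If there are infinitely many such $n$, then $\gamma\notin\mathbf Q$.*

*Proof.* The quoted bound gives $d_{2n}<8^n$. From (1) we have $I_n\le16^{1-n}I_1$, and $I_1=0.0407\ldots<1/16$ by (4). Hence $d_{2n}I_n<2^{-n}$, and Theorems 5 and 6 yield the two assertions. ●

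## APPENDIX. PROOFS OF THE TWO CLASSICAL FACTS

*Proof of* (5). For $k\ge1$,

$$\int_0^1\frac{u^{k-1}-1}{\log u}\,du=\int_0^1\!\!\int_0^{k-1}u^t\,dt\,du=\int_0^{k-1}\frac{dt}{t+1}=\log k. \tag{8}$$

It remains to show that $g(u):=\frac1{1-u}+\frac1{\log u}$ has integral $\gamma$ over $(0,1)$. By (8),

$$\int_0^1(1-u^N)\,g(u)\,du=H_N-\log(N+1).$$

The inequalities $1-u\le-\log u\le(1-u)/u$ give $0\le g\le1$, so the left side is within $1/(N+1)$ of $\int_0^1g(u)\,du$. Let $N\to\infty$. ●

*Proof of* (6). We follow the well-known induction of P. Erdős for the product of the primes (see [1, Chapter 2]). The case $m=1$ is clear. For $m\ge2$, put $k:=\lceil m/2\rceil<m$. We claim that $d_m$ divides $d_k\binom mk$.

Let $p^a\le m$ be a prime power. If $p^a\le k$, then $p^a\mid d_k$. If $p^a>k$, we still have $p^{a-1}\mid d_k$, because $p^{a-1}\le m/2$. Moreover, in this case $p\mid\binom mk$. Indeed, the exponent of $p$ in $\binom mk$ is

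$$\sum_{b\ge1}\left(\left\lfloor\frac m{p^b}\right\rfloor-\left\lfloor\frac k{p^b}\right\rfloor-\left\lfloor\frac{m-k}{p^b}\right\rfloor\right),$$

where no term is negative, and the term $b=a$ is positive since $m-k\le k<p^a\le m$. This proves the claim.

Now $\binom mk=\binom{m-1}{k-1}+\binom{m-1}{k}\le2^{m-1}$, and $d_k\le4^{k-1}\le2^{m-1}$ by induction. Hence $d_m\le4^{m-1}$. ●

## REFERENCES

1. M. Aigner and G. M. Ziegler, *Proofs from THE BOOK*, Springer, Berlin, 1998.
2. R. Apéry, Irrationalité de $\zeta(2)$ et $\zeta(3)$, *Astérisque* **61** (1979) 11–13.
3. F. Beukers, A note on the irrationality of $\zeta(2)$ and $\zeta(3)$, *Bull. London Math. Soc.* **11** (1979) 268–272.
4. R. Chapman, A proof of Hadjicostas's conjecture, arXiv:math/0405478 (2004).
5. J. Guillera and J. Sondow, Double integrals and infinite products for some classical constants via analytic continuations of Lerch's transcendent, *Ramanujan J.* **16** (2008) 247–270; arXiv:math/0506319.
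6. T. Hessami Pilehrood and Kh. Hessami Pilehrood, Criteria for irrationality of generalized Euler's constant, *J. Number Theory* **108** (2004) 169–185.
7. M. Prévost, A family of criteria for irrationality of Euler's constant, arXiv:math/0507231 (2005).
8. J. B. Rosser and L. Schoenfeld, Approximate formulas for some functions of prime numbers, *Illinois J. Math.* **6** (1962) 64–94.
9. J. C. Sampedro, Some unit square integrals, arXiv:1705.04382 (2017).
10. J. Sondow, Criteria for irrationality of Euler's constant, *Proc. Amer. Math. Soc.* **131** (2003) 3335–3344; arXiv:math/0209070.
11. J. Sondow, A hypergeometric approach, via linear forms involving logarithms, to criteria for irrationality of Euler's constant, with an appendix by S. Zlobin, *Math. Slovaca* **59** (2009) 307–314; arXiv:math/0211075.
12. J. Sondow, An infinite product for $e^\gamma$ via hypergeometric formulas for Euler's constant, $\gamma$, arXiv:math/0306008 (2003).
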